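\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\X}{\mathcal X}
\newcommand{\Rot}{\mathcal R}
\newcommand{\BR}{\mathcal B_R}

\title{Quadratic to Lorenz gauge at arbitrary field strength\\ via the FFBRST flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite field dependent BRST (FFBRST) transformation relates QCD in the quadratic gauge to QCD in the Lorenz gauge. Its derivation is formal and does not show that either gauge can be reached. We construct the corresponding field redefinition for smooth continuum $SU(N)$ fields of any size, on a Minkowski slab of any finite duration. After a sufficiently large BRST exact shift $v$ of the quadratic condition, every interpolating gauge has exactly one smooth solution with prescribed Cauchy data, and the estimates are uniform up to both ends. The resulting map commutes with BRST, takes one lagrangian exactly into the other, and is generated by an explicit abelian transformation up to $O(1/v)$. An example shows that $v$ must be large. A second construction removes the shift and connects the original quadratic lagrangian to the Lorenz one. We do not construct the quantum measure.
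\end{abstract}

\section{Introduction}

Gauge conditions quadratic in the potential go back to Dirac and Nambu \cite{Dirac,Nambu}. In QCD, Raval and Yajnik \cite{RY} imposed one such condition on each colour,
\begin{equation}\label{quad}
A^a_\mu A^{\mu a}=f^a(x)\qquad\text{for each }a,
\end{equation}
and argued that it leads to abelian dominance. Its Gribov problem was examined for spherically symmetric fields in \cite{Raval}.

We use the metric $(+,-,-,-)$ and absorb the coupling in $A_\mu=A^a_\mu T^a$, where the $T^a$ are orthonormal anti-hermitian generators of $SU(N)$. Thus $A^g=g^{-1}Ag+g^{-1}dg$ and $D_\mu=\partial_\mu+[A_\mu,\cdot\,]$. A gauge function $\chi^a[A]$ gives the effective lagrangian
\begin{equation}\label{lag}
\mathcal L=\mathcal L_{YM}+\sum_a\Big(\frac\zeta2F^aF^a+F^a\chi^a-\bar c^a(Mc)^a\Big),
\end{equation}
where $M$ is the Faddeev--Popov operator and the $F^a$ are auxiliary fields. It is invariant under
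\begin{equation}\label{brst}
sA_\mu=D_\mu c,\qquad sc=-c^2,\qquad s\bar c=F,\qquad sF=0 .
\end{equation}
The choices $\chi^a=A^a_\mu A^{\mu a}$ and $\chi^a=\partial^\mu A^a_\mu$ give $\mathcal L_Q$ and $\mathcal L_L$. Colour indices are summed only where this is shown.

Joglekar and Mandal \cite{JM} made the parameter of \eqref{brst} finite and field dependent, so that its Jacobian changes the gauge fixing term. Raval, Mandal and Yajnik \cite{RMY} used this to pass from the quadratic to the Lorenz gauge, and left the resulting field redefinition for further study. The method was developed further in \cite{inter,sphere}. The Jacobian is known in closed form, and formally any two gauge fermions can be connected \cite{LL,BLT}. A recent rigorous treatment of gauge independence \cite{Liu} concerns formal power series in a finite dimensional model and assumes a local gauge slice.

None of these arguments shows that a given field can be brought to the gauges being compared. There is a difficulty at each end. Already in the abelian theory \eqref{quad} is a Hamilton--Jacobi equation \cite{Nambu,FMU}, which develops caustics. The non-abelian Lorenz condition is an equation of wave map type, which can blow up even for $A=0$ \cite{Shatah}. The Lorenz gauge has accordingly been treated locally in time \cite{ST}, or under a solvability assumption \cite{BSS}. A similar existence problem for a parabolic gauge is pointed out in \cite{Albayrak}.

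In this paper we solve both equations, and all those between them, for smooth fields of arbitrary size. We obtain a field redefinition that acts on each configuration, and hence on gauge dependent Green functions as well as on the vacuum functional. No expansion in the coupling or in the field is made. The idea is to place the fields on a large pure gauge background. Its rapid colour rotation averages the non-abelian terms away and leaves a linear abelian equation.

The analytic tools are adapted from the theory of singular limits \cite{KM,Schochet}, rapidly rotating fluids \cite{BMN} and hyperbolic relaxation \cite{JX,Yong}. A related simplification of sigma models at large angular velocity is known from string theory \cite{Kruczenski}. Changing the gauge by a field dependent gauge transformation is, at the formal level, a classical device \cite{Slavnov,LZ}. What we add is its existence and uniqueness along the whole interpolation, together with its leading form.

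\section{Connecting the two gauges at finite field strength}

We first specify the actions. In \cite{RMY} one ghost is given a propagator by adding
\[
\int d^4x\,\Big[\tfrac\xi2(G^3)^2+G^3\partial^\mu A^3_\mu-\bar d^3\Box d^3\Big]
\]
to the quadratic gauge action. No regular extension of \eqref{brst} to the new fields leaves this term invariant. Indeed, it is stationary in those fields at $d^3=\bar d^3=0$, $\xi G^3=-\partial^\mu A_\mu^3$, and there its variation is $\int G^3\partial^\mu(D_\mu c)^3\neq0$. The composite rule for $\bar d^3\delta\Box d^3$ used in \cite{RMY} cannot be met at $\bar d^3=0$.

We therefore put the Lorenz term inside the gauge function, with a separate weight $\kappa_a\in[0,1]$ for each colour. Writing $B$ for the gauge fixed potential, we take
\begin{align}
\chi^a_\kappa[B]&=\kappa_a\,\partial^\mu B^a_\mu+(1-\kappa_a)\big(B^a_\mu B^{\mu a}-m_a^2\big),\label{chi}\\
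(M_\kappa c)^a&=\kappa_a\,\partial^\mu(D_\mu c)^a+2(1-\kappa_a)B^{\mu a}(D_\mu c)^a .
\end{align}
The corner $\kappa=0$ is the quadratic gauge with $f^a$ shifted by $m_a^2$, and $\kappa=1$ is the Lorenz gauge. Taking only $\kappa_3>0$ gives $c^3$ a wave operator while preserving \eqref{brst}. The shift is BRST exact, since $F^a=s\bar c^a$.

We choose $m_a=vn_a$, where all $n_a>0$ and $n=\sum_an_aT^a$ has distinct eigenvalues. Such $n$ exist because the latter property is generic. The centralizer $\mathfrak t$ of $n$ is then abelian, and $\ad n$ is invertible on $\mathfrak t^\perp$. Let $\Pi$ be the orthogonal projection on $\mathfrak t$, and let $V=vn$. All constants below may depend on $N$ and $n$.

Along $\kappa_a=\kappa$, the FFBRST transformation of the gluon is $\partial_\kappa B_\mu=D_\mu c\,\Theta'$, with $\Theta'=-i\int\sum_a\bar c^a\partial_\kappa\chi^a_\kappa$. Up to a sign convention and the shift, this is the $\bar c$ part of the parameter in \cite{RMY}. Replacing $c\bar c$ by the ghost propagator $-iM_\kappa^{-1}$ gives
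\begin{equation}\label{flow}
\partial_\kappa B_\mu=-D_\mu M_\kappa^{-1}\big(\partial_\kappa\chi_\kappa\big)[B].
\end{equation}
We call \eqref{flow}, with the retarded inverse, the FFBRST flow. It moves $B$ along its orbit at a fixed value of $\chi_\kappa[B]$. Our task is to show that it runs from one end to the other without a singularity.

We work on $\Sigma=[0,T]\times\mathbb R^3$. Let $\|\cdot\|_k$ be the norm of $H^k(\mathbb R^3)$, and let $\X$ consist of the smooth fields whose derivatives of all orders lie in $C([0,T];L^2)$. We label an orbit by its representative $\vec A\in\X$ with $A_0=0$, which is unique once gauge transformations are fixed at $t=0$. Let $\BR$ be the set of pairs $(\vec A,f)$ in $\X$ with
\[
\sup_t\big(\|\vec A\|_7+\|\partial_t\vec A\|_6+\|f\|_7+\|\partial_tf\|_6\big)<R .
\]
The field $\vec A$ need not obey any equation of motion. Put
\begin{equation}\label{wgamma}
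w^a=\big(m_a^2+f^a+|\vec B^a|^2\big)^{1/2},\qquad \gamma_a=2m_a\frac{1-\kappa_a}{\kappa_a}.
\end{equation}
The problem is to find $g:\Sigma\to SU(N)$ such that $B=A^g$ obeys
\begin{equation}\label{problem}
\chi_\kappa[B]=f\ \text{ on }\Sigma,\qquad g=1\ \text{ and }\ B_0^a=w^a\ \text{ at }t=0 .
\end{equation}
The Cauchy data do not depend on $\kappa$. We shall compare $g$ with the solution $(\theta,\beta)$ of the linear system
\begin{equation}\label{linear}
\partial_t\theta=\Pi\beta,\qquad
\partial_t\beta^a+\gamma_a\beta^a=\big(\nabla\cdot(\Pi\vec A+\nabla\theta)+f\big)^a,\qquad \theta|_{t=0}=\beta|_{t=0}=0 .
\end{equation}
If $\kappa_a=0$, the equation for $\beta^a$ is replaced by $\beta^a=0$.

\begin{theorem}\label{main}
For all $R,T>0$ there are $v_0$ and $C$ such that the following hold for every $v\ge v_0$, every $\kappa\in[0,1]^{N^2-1}$ and every $(\vec A,f)\in\BR$.
\begin{enumerate}
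\item[(a)] Problem \eqref{problem} has exactly one smooth solution. Uniqueness requires no smallness or decay of $g$. The solution has $B-Vdt\in\X$, and $B$ depends continuously on $(\kappa,\vec A,f)$, locally uniformly on $\Sigma$.
\item[(b)] For each $\psi\in\X$, the equation $M_\kappa c=\psi$ has exactly one smooth solution with $c=0$ and $2B^a_0\partial_tc^a=\psi^a$ at $t=0$. Along $\kappa_a=\kappa\in(0,1]$, $B$ is smooth in $\kappa$ and solves \eqref{flow}.
\item[(c)] With errors at most $C/v$ in $H^2$, uniformly in $t$,
\begin{equation}\label{asym}
g\simeq e^{\theta+tV},\qquad \vec B\simeq e^{-\theta-tV}\vec A\,e^{\theta+tV}+\nabla\theta,\qquad B_0\simeq V+\beta .
\end{equation}
\end{enumerate}
\end{theorem}

We use the following standard result \cite{Kato,Majda}. Consider a first order quasilinear system for $U$ with a smooth positive symmetrizer. Let its coefficients be smooth functions of $t$, of $U$ and of given fields in $\X$, and let $U=0$ be a solution when those fields vanish. Then data in $\bigcap_kH^k$ have a unique local solution of class $\X$. It continues as long as its $C^1$ norm is bounded, and it depends smoothly on any finite set of parameters. We also use that $H^k\subset L^\infty$ is an algebra for $k\ge2$, and Moser's inequality
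\[
\|YZ\|_6\le C\big(\|Y\|_\infty\|Z\|_6+\|Z\|_\infty\|Y\|_6\big).
\]
The proof has five steps.

\paragraph{(i) Hyperbolic form.}
Take $v$ so large that $m_a^2+f^a\ge m_a^2/2$. Write
\[
g=he^{tV},\qquad B_0=V+b,\qquad \Rot=e^{t\ad V},\qquad p^a=B^a_0-w^a,\qquad r^a=w^a-m_a .
\]
The map $\Rot$ is orthogonal and independent of $\vec x$. We have $b=p+r$ and
\begin{equation}\label{rot}
\Rot\vec B=h^\dagger\vec Ah+h^\dagger\nabla h .
\end{equation}
Covariance of $F_{0i}$, the gauge condition and $B_0=g^{-1}\partial_tg$ give, respectively,
\begin{align}
\partial_tB_i+[V,B_i]&=\partial_ib+[B_i,b]+\Rot^{-1}(h^\dagger\partial_tA_i\,h),\label{E1}\\
\partial_tb^a+\gamma_aq^a&=\partial_iB^a_i+f^a,\label{E2}\\
\partial_th&=h\,\Rot b ,\label{E3}
\end{align}
where
\[
q^a=\frac{(B^a_0)^2-(w^a)^2}{2m_a}=(1+\sigma^a)p^a,\qquad \sigma^a=\frac{2r^a+p^a}{2m_a}.
\]
The initial values are $\vec B=\vec A$, $p=0$ and $h=1$. If $\kappa_a=0$, then $(B_0^a)^2=(w^a)^2>0$, so by continuity \eqref{E2} is replaced by $p^a=0$.

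If all $\kappa_a>0$, equations \eqref{E1}--\eqref{E3} form a semilinear symmetric hyperbolic system for the colour components of $\vec B,b$ and the matrix $h-1$. Conversely, its solution solves \eqref{problem}. Equation \eqref{E3} keeps $h$ in the group, and $g^{-1}\vec Ag+g^{-1}\nabla g$ obeys the same linear ordinary differential equation \eqref{E1} as $\vec B$, with the same data.

To treat $\gamma_a\to\infty$ we use $p$ in place of $b$. Set
\[
\vec u^a=\vec B^a/w^a,\qquad \eta^a_{ij}=\delta_{ij}-u^a_iu^a_j .
\]
Since $|\vec u^a|<1$, the matrix $\eta^a$ is positive. Let $F_{ij}$ be the field strength of $\vec A$. Inserting
\[
\partial_\mu w^a=u^a_j\partial_\mu B^a_j+\frac{\partial_\mu f^a}{2w^a},\qquad
\partial_iB_j=\partial_jB_i+g^{-1}F_{ij}g-[B_i,B_j]
\]
in \eqref{E1} and \eqref{E2} gives
\begin{align}
(\partial_t-\vec u^a\!\cdot\!\nabla)B^a_i-\partial_ip^a&=[B_i,V]^a+S^a_i,\label{S1}\\
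(\partial_t+\vec u^a\!\cdot\!\nabla)p^a-\eta^a_{ij}\partial_iB^a_j&=-\gamma_a(1+\sigma^a)p^a+S^a_0,\label{S2}
\end{align}
with
\begin{align*}
S^a_i&=\big([B_i,b]+g^{-1}\partial_tA_i\,g\big)^a+u^a_j\big(g^{-1}F_{ij}g-[B_i,B_j]\big)^a+\frac{\partial_if^a}{2w^a},\\
S^a_0&=f^a-\frac{\partial_tf^a}{2w^a}-u^a_j\big([B_j,V]+S_j\big)^a .
\end{align*}
Again \eqref{S2} is replaced by $p^a=0$ if $\kappa_a=0$.

This system is symmetrized by $\operatorname{diag}(\eta^a,1)$. Suppress the colour index, and suppose that $(\vec Y,P)$, inserted for $(\vec B,p)$ in the left sides of \eqref{S1} and \eqref{S2}, gives $(\vec{\mathcal F},\mathcal F_0)$. Then $e=\eta_{ij}Y_iY_j+P^2$ obeys
\begin{multline}\label{identity}
\partial_te-\partial_k\big[u_k(\eta_{ij}Y_iY_j-P^2)+2P\eta_{kj}Y_j\big]\\
=2\eta_{ij}Y_i\mathcal F_j+2P\mathcal F_0+O\big(|\partial_t\eta|+|\nabla u|\big)\big(|\vec Y|^2+P^2\big).
\end{multline}
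This also holds if $P=0$ and the second equation is absent.

In steps (ii) and (iii) we assume a solution of class $\X$ on $[0,T_*]$, $T_*\le T$, with
\begin{equation}\label{boot}
X^2:=\|\vec B\|_6^2+\|p\|_6^2+\|h-1\|_6^2\le K^2 .
\end{equation}
Constants $C_K$ depend on $K,R,T$, but not on $v$ or $\kappa$. We write $O_k$ for a term bounded by $C_K/v$ in $H^k$, uniformly in time. Since $r^a=(f^a+|\vec B^a|^2)/(w^a+m_a)$, for large $v$ we have
\begin{equation}\label{small}
r,\quad \sigma,\quad \vec u,\quad b-q\ =\ O_6 .
\end{equation}

\paragraph{(ii) Averaging.}
We show that the amplitude of the solution has a bound independent of $K$. The right side of \eqref{E1} is bounded by $C_K$ in $H^5$. Integrating in time and inverting $\ad V$ on $\mathfrak t^\perp$, we get
\begin{equation}\label{I}
I(t):=\int_0^t\nabla\cdot(1-\Pi)\vec B\,dt'=O_4 .
\end{equation}
Define $\tilde\beta^a=0$ if $\kappa_a=0$, and otherwise
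\begin{equation}\label{beta}
\partial_t\tilde\beta^a+\gamma_a\tilde\beta^a=(\nabla\cdot\Pi\vec B+f)^a,\qquad\tilde\beta^a(0)=0 .
\end{equation}
Let $k_a(t)=e^{-\gamma_at}$, and let $*$ denote convolution on $[0,t]$. Since $\int_0^t\gamma_ak_a\le1$, both $\tilde\beta$ and $\partial_t\tilde\beta$ are bounded by $C_K$ in $H^5$. Subtracting \eqref{beta} from \eqref{E2} and integrating by parts gives
\[
b^a-\tilde\beta^a=k_a\,r^a(0)+\gamma_ak_a*(b-q)^a+I^a-\gamma_ak_a*I^a .
\]
If $\kappa_a=0$, the difference is simply $r^a$. In either case \eqref{small} and \eqref{I} give
\begin{equation}\label{bbeta}
b=\tilde\beta+O_4 .
\end{equation}

Next put
\[
\tilde\theta=\int_0^t\Pi\tilde\beta\,dt',\qquad J=\int_0^t\Rot(1-\Pi)\tilde\beta\,dt' .
\]
On $\mathfrak t^\perp$ we have $\Rot=\partial_t\big(\Rot(\ad V)^{-1}\big)$, so an integration by parts gives $J=O_5$. Because $\mathfrak t$ is abelian and $\Rot\Pi=\Pi$, equations \eqref{E3} and \eqref{bbeta} give
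\[
\partial_t\big(he^{-\tilde\theta}\big)=h\,(\partial_tJ+O_4)\,e^{-\tilde\theta}.
\]
Both $\partial_th$ and $\partial_te^{-\tilde\theta}$ are bounded by $C_K$ in $H^5$. A further integration by parts, followed by \eqref{rot}, yields
\begin{equation}\label{happrox}
h=e^{\tilde\theta}+O_4,\qquad \Rot\vec B=e^{-\tilde\theta}\vec Ae^{\tilde\theta}+\nabla\tilde\theta+O_3 .
\end{equation}
In particular $\Pi\vec B=\vec y+O_3$, where $\vec y=\Pi\vec A+\nabla\tilde\theta$. Thus \eqref{beta} becomes part of a linear system,
\begin{equation}\label{ysys}
\partial_t\vec y=\nabla\Pi\tilde\beta+\Pi\partial_t\vec A,\qquad
\partial_t\tilde\beta^a+\gamma_a\tilde\beta^a=(\nabla\cdot\vec y+f)^a+O_2 ,
\end{equation}
where the second equation is present only for $\kappa_a>0$.

Take $H^2$ inner products with $\vec y$ and $\tilde\beta$. The derivative terms cancel because $\vec y=\Pi\vec y$, and the damping has a favourable sign. Hence
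\[
\big(\|\vec y\|_2^2+\|\tilde\beta\|_2^2\big)^{1/2}\le R(1+T)+C_K/v .
\]
By \eqref{bbeta} and \eqref{happrox}, for $v$ large depending on $K$,
\begin{equation}\label{L}
\|\vec B\|_\infty+\|p\|_\infty\le L:=C_0R(1+T)+1,
\end{equation}
where $C_0$ is independent of $K$.

The difference between $(\tilde\theta,\tilde\beta)$ and the solution of \eqref{linear} obeys \eqref{ysys} with zero data and only the $O_2$ source. The same estimate shows that $\tilde\beta-\beta$, $\nabla(\tilde\theta-\theta)$ and $\tilde\theta-\theta$ are $O_2$. This proves \eqref{asym} once $K$ has been fixed.

\paragraph{(iii) Energy estimate.}
Let $C_L$ denote constants depending on $L$ and $R$ only. Moser's inequality, $\|h\|_\infty\le C$, \eqref{small} and \eqref{L} give
\begin{equation}\label{tame}
\|S_i\|_6+\|S_0\|_6+\|\partial_th\|_6\le C_L(1+X)+C_K/v .
\end{equation}
Here the only term containing $V$ is harmless, because $u^a_j[B_j,V]^a=n_a^{-1}B^a_j[B_j,n]^a+O_6$.

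Apply $\partial^\alpha$, with spatial multi-indices $|\alpha|\le6$, to \eqref{S1} and \eqref{S2}. Use \eqref{identity} with $\vec Y=\partial^\alpha\vec B$ and $P=\partial^\alpha p$, and define
\[
\mathcal E=\sum_{a,\alpha}\int e\,d^3x+\|h-1\|_6^2 .
\]
For large $v$ we have $X^2/2\le\mathcal E\le X^2$. Besides \eqref{tame}, four kinds of terms contribute to $d\mathcal E/dt$.
\begin{itemize}
\item The commutators of $\partial^\alpha$ with $\vec u$ and $\eta$ are $O_0$, by \eqref{small}.
\item We have $|\nabla u|\le C_K/v$. Equation \eqref{E1} gives $|\partial_t\vec B|\le C_Kv$, so $|\partial_tu|\le C_K$ and $|\partial_t\eta|\le C_K/v$.
\item The rotation contributes $2\sum_a\int\eta^a_{ij}Y^a_i[Y_j,V]^a$. Its $\delta_{ij}$ part vanishes because $\ad V$ is antisymmetric. The remainder is $O(v|u|^2|\vec Y|^2)$, with integral at most $C_K/v$.
\item The damping contributes, for each colour with $\kappa_a>0$,
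\[
-2\gamma_a\big\langle p^a,(1+\sigma^a)p^a\big\rangle_{H^6}\le-2\gamma_a\big(1-C\|\sigma^a\|_6\big)\|p^a\|_6^2\le0 .
\]
\end{itemize}
Therefore, for $v$ large depending on $K$,
\[
\frac{d\mathcal E}{dt}\le 2C_L(1+\mathcal E),\qquad\text{so}\qquad X^2\le2(1+R^2)e^{2C_LT}.
\]
Since $L$ does not depend on $K$, we may choose $K^2=4(1+R^2)e^{2C_LT}$ and then choose $v_0$. With these choices \eqref{boot} implies $X^2\le K^2/2$, for every $\kappa$.

\paragraph{(iv) Existence.}
If all $\kappa_a>0$, the local solution of \eqref{E1}--\eqref{E3} starts with $X<R$. By step (iii) it can never reach $X=K$. It therefore continues to $t=T$.

For a boundary point $\kappa$, fix $v\geq v_0$ and take $\kappa^{(j)}\to\kappa$ with positive entries. Equation \eqref{S2} gives
\[
\frac{d}{dt}\|p^a\|_5+\frac{\gamma_a}{2}\|p^a\|_5\le C_K .
\]
As $p(0)=0$, we get $\gamma_a\|p^a\|_5\le2C_K$. Thus $(\vec B,p,h-1)$ is bounded in $H^6$ and its time derivative is bounded in $H^5$, uniformly in $j$. Moreover $p^a\to0$ whenever $\kappa_a=0$.

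By the Arzel\`a--Ascoli theorem a subsequence converges in $C([0,T];H^5_{\rm loc})$. The limit solves \eqref{problem} and the system \eqref{S1}, \eqref{S2}, \eqref{E3}, and has bounded $C^1$ norm. By the uniqueness argument of step (v), it equals the solution of class $\X$ of that system as long as the latter exists. The continuation criterion then shows that it is of class $\X$ on all of $\Sigma$.

\paragraph{(v) Uniqueness and the flow.}
By step (i), any other smooth solution of \eqref{problem} solves \eqref{S1}, \eqref{S2} and \eqref{E3} with the same data. The difference of two $C^1$ solutions obeys a linear homogeneous system. Its principal part is that of the constructed solution, and its remaining coefficients are locally bounded.

For the constructed solution $|\vec u|$ is bounded away from $1$, so the flux in \eqref{identity} is at most a constant times $e$. Integrate \eqref{identity} over a backward cone with that slope, adding the squared difference of the two $h$'s to the energy. Gronwall's inequality shows that the difference vanishes in the cone. These cones cover $\Sigma$, which proves uniqueness. The compactness argument of step (iv), applied to any convergent sequence of $(\kappa,\vec A,f)$, now gives continuity. This proves (a).

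For (b), let $\delta_\psi$ be the derivative with respect to $f$ in the direction $\psi$. Differentiating \eqref{problem} shows that
\begin{equation}\label{ghost}
c=g^{-1}\delta_\psi g
\end{equation}
solves $M_\kappa c=\psi$ with the stated data. If $\omega$ is the difference of two solutions, the variation $\delta g=g\omega$ solves the linearized system with zero data. It vanishes by the same cone argument.

Finally, for $\kappa_a=\kappa>0$ put $\omega=g^{-1}\partial_\kappa g$. Then $M_\kappa\omega=-\partial_\kappa\chi_\kappa$, with $\omega=\partial_t\omega=0$ at $t=0$, and $\partial_\kappa B=D\omega$. This is \eqref{flow}, and Theorem \ref{main} is proved. \qed

\medskip
The condition on $v$ cannot be dropped. Take $f=0$ and $\vec A=n\nabla\varphi(\vec x)$, where $\varphi$ has compact support and equals $\rho|\vec x|^2/2$ near the origin, with $\rho>0$. For $\kappa=0$ the ansatz $g=e^{n(W-\varphi)}$ reduces \eqref{problem} to
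\[
\partial_tW=\sqrt{v^2+|\nabla W|^2},\qquad W|_{t=0}=\varphi .
\]
At the origin $\nabla W$ stays zero. The Hessian there obeys $\partial_t\mathcal H=\mathcal H^2/v$, so its eigenvalues are $\rho/(1-\rho t/v)$. Hence the second derivatives of $W$ blow up, inside a compact set, at some time $t\le v/\rho$.

By step (v), any smooth solution of \eqref{problem} agrees with this one until then. So there is none if $T\ge v/\rho$. For $\kappa=1$ the same ansatz gives $\Box W=0$, which is solvable for all time. Thus the formal equivalence can fail with these Cauchy data, and $v_0$ must be at least a constant times $RT$.

We next remove the shift. The large parameter can be moved from the gauge condition into the Cauchy data by making the background null.

\begin{theorem}\label{null}
For all $R,T>0$ there is $\Lambda_0$ with the following property. For every $\Lambda\ge\Lambda_0$ and $(\vec A,f)\in\BR$, there is exactly one smooth $g$ on $\Sigma$ such that $B=A^g$ obeys
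\[
B^a_\mu B^{\mu a}=f^a\ \text{ on }\Sigma,\qquad g=e^{-\Lambda nx^1}\ \text{ and }\ B^a_0>0\ \text{ at }t=0 .
\]
It depends smoothly on $f$ along finite dimensional families. The $f^a$ may have either sign or vanish.
\end{theorem}

\begin{proof}
First pass to the gauge $A_0+A_1=0$, by solving $(\partial_0+\partial_1)k=-A_1k$ with $k=1$ at $t=0$. The new potential, still called $A$, and its spatial derivatives up to fourth order are bounded in terms of $R$ and $T$. Introduce the coordinates
\[
\tau=t/\Lambda,\qquad \vec y=\big(\Lambda(t-x^1),\,x^2,\,x^3\big).
\]
In the rest of the proof spatial indices refer to $\vec y$. Then $A_\tau=0$ and $A_1=O(1/\Lambda)$, and the bounds on the $\vec y$ derivatives of $A$ and $f$ are uniform for $\Lambda\ge1$. The branch $B_0^a>0$ of the gauge condition reads
\begin{equation}\label{H}
B^a_\tau=H^a:=\frac{f^a+|B^a_\perp|^2}{B^a_1+\sqrt{(B^a_1)^2+\Lambda^{-2}(f^a+|B^a_\perp|^2)}} ,
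\end{equation}
where $B_\perp=(B_2,B_3)$. Initially $g=e^{ny_1}$, so $B_1^a=n_a+O(1/\Lambda)$. On bounded sets with $B^a_1\ge n_a/2$, the function $H^a$ and its derivatives in $\vec B^a$ are bounded uniformly for large $\Lambda$.

Put $\Xi_i=g^{-1}\partial_ig$, so that $\vec B=g^{-1}\vec Ag+\vec\Xi$, and now let $u^a_j=\partial H^a/\partial B^a_j$. We have $\partial_\tau\Xi_i=\partial_iH+[\Xi_i,H]$. In $\partial_iH$, replace $\partial_ig$ by $g\Xi_i$ and $\partial_i\Xi_j$ by $\partial_j\Xi_i-[\Xi_i,\Xi_j]$. This gives the diagonal system
\begin{equation}\label{transport}
(\partial_\tau-\vec u^a\!\cdot\!\nabla)\Xi^a_i=\mathcal N^a_i(\tau,\vec y,g,\vec\Xi),\qquad\partial_\tau g=gH .
\end{equation}
Its coefficients involve $A$, $f$ and their first $\vec y$ derivatives, but no $\tau$ derivatives.

Solve \eqref{transport} by Picard iteration along characteristics. On an interval $[0,\tau_0]$ depending only on $R$ and $T$, the iterates and their first $\vec y$ derivatives stay bounded, they keep $B_1^a\geq n_a/2$, and they contract in the supremum norm. Higher derivatives, including those in parameters, obey linear transport equations. So the solution is smooth on this interval, which covers $\Sigma$ once $\Lambda\ge T/\tau_0$.

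We must check that $\Delta_i=\Xi_i-g^{-1}\partial_ig$ vanishes. Let $Z$ be the curvature of the connection $(H,\vec\Xi)$. Undoing the two replacements gives
\[
Z^a_{\tau i}=-u^a_jZ^a_{ij}+u^a_j\big[g^{-1}A_jg,\Delta_i\big]^a,\qquad
\partial_\tau\Delta_i=Z_{\tau i}+[\Delta_i,H].
\]
We also have $\partial_i\Delta_j-\partial_j\Delta_i=Z_{ij}+O(\Delta)$. The Bianchi identities for the indices $(\tau,i,j)$ and $(i,j,k)$ then give
\[
(\partial_\tau-\vec u^a\!\cdot\!\nabla)Z^a_{ij}=O(Z_{kl})+O(\Delta).
\]
Thus $(Z_{ij},\Delta_i)$ obeys a linear homogeneous transport system with zero data, and it vanishes.

For uniqueness, take a compact backward cone of slope larger than $\sup|\vec u^a|$. Suppose another smooth solution agrees with ours in the cone up to time $\tau_1\geq0$. By continuity it stays on the branch \eqref{H} slightly longer, and so it solves \eqref{transport} there. Gronwall's inequality along characteristics extends the agreement beyond $\tau_1$. Hence the two agree in the whole cone, and these cones cover $\Sigma$.
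\end{proof}

We can now write down the field redefinition. Fix one of the gauges of Theorem \ref{main}, or the gauge of Theorem \ref{null}, and let $g[\vec A,f]$ be its solution. For $(\vec A,f)\in\BR$ and $\psi,\bar c,F\in\X$, with $\psi$ and $\bar c$ anticommuting, define
\begin{equation}\label{chart}
\iota:(\vec A,f,\psi,\bar c,F)\longmapsto(B,c,\bar c,F),\qquad B=A^g,\quad c=g^{-1}\delta_\psi g .
\end{equation}
This map is injective. The field $B$ and the prescribed $g|_{t=0}$ determine $\vec A$, while $f=\chi[B]$ and $\psi=Mc$.

\begin{corollary}\label{redef}
For any two of these gauges, $\Phi=\iota'\circ\iota^{-1}$ is a bijection between the corresponding sets of fields. It commutes with the BRST transformation \eqref{brst}, and $\mathcal L'\circ\Phi=\mathcal L$ at every point of $\Sigma$ and for every $\zeta$. In particular, taking Theorem \ref{null} for $\iota$ and $\kappa=1$ for $\iota'$ gives $\mathcal L_L\circ\Phi=\mathcal L_Q$, with no shift in either lagrangian.
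\end{corollary}

\begin{proof}
On the domain of $\iota$ define the nilpotent derivation
\[
s\vec A=0,\qquad sf=\psi,\qquad s\psi=0,\qquad s\bar c=F,\qquad sF=0 .
\]
Then $sg=gc$, which gives $sB=Dc$ and $sc=-c^2$. So every $\iota$ takes this one derivation to \eqref{brst}. By gauge invariance of $\mathcal L_{YM}$,
\[
\mathcal L\circ\iota=\mathcal L_{YM}[A]+\sum_a\Big(\frac\zeta2F^aF^a+F^af^a-\bar c^a\psi^a\Big),
\]
and the right side is the same for every gauge.
\end{proof}

Every pair $(\vec A,f)$ in $\X$ lies in some $\BR$. In the last statement of the corollary only the Cauchy data depend on $R$, so no such orbit is excluded. Quark fields are included by $q\mapsto g^{-1}q$.

Part (c) of Theorem \ref{main} makes the map from $\kappa=0$ to $\kappa=1$ explicit. At $\kappa=0$ we have $\theta=0$. At $\kappa=1$ the system \eqref{linear} gives
\begin{equation}\label{abelian}
\Box\theta=\Pi(\nabla\cdot\vec A+f),\qquad\theta|_{t=0}=\partial_t\theta|_{t=0}=0 .
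\end{equation}
If $B^Q$ and $B^L$ are the two gauge fixed fields, then
\begin{equation}\label{LKF}
\vec B^L=e^{-\theta}\vec B^Qe^{\theta}+\nabla\theta+O(1/v),\qquad
B^L_0=B_0^Q+\partial_t\theta+\int_0^t(1-\Pi)f\,dt'+O(1/v).
\end{equation}
However strong the field, the gauge transformation between them lies in the maximal torus up to $O(1/v)$. To this accuracy the spatial gluons outside $\mathfrak t$ only acquire phases.

Finally we turn to generating functionals. Let $\mu$ be any finite complex Borel measure on $\BR$. It plays the role of a regularized weight $\mathcal D\vec A\,\mathcal Df\,\exp i\!\int(\mathcal L_{YM}-f^2/2\zeta)$. For a test source $\mathcal J$, define
\[
Z_\kappa[\mathcal J]=\int d\mu\sum_g\exp\Big(i\int\mathcal J\cdot A^g\Big),
\]
with the sum over all smooth solutions of \eqref{problem}. The Faddeev--Popov integral formally reduces to this expression when the retarded ghost determinant is taken to be positive. By Theorem \ref{main} the sum has exactly one term. Hence
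\begin{equation}
Z_\kappa[\mathcal J]=\int d\mu\,\exp\Big(i\int\mathcal J\cdot\Phi_\kappa(B^Q)\Big),
\end{equation}
where $\Phi_\kappa$ is the gluon part of the map from $0$ to $\kappa$. Every gluon Green function in the Lorenz gauge is thus a Green function of redefined fields in the quadratic gauge. Gauge invariant expectation values do not depend on $\kappa$. No functional Jacobian has been used.

\section{Conclusion}

The FFBRST connection between the quadratic and Lorenz gauges was known as a formal identity. We have realized its ghost-contracted flow as a family of gauge transformations, for smooth $SU(N)$ fields of arbitrary size and for any finite time. With the stated Cauchy data, the flow meets no singularity, no Gribov copy and no ghost zero mode. It needs only the usual nilpotent BRST symmetry, and its leading form is the abelian map \eqref{LKF}. Theorem \ref{null} and Corollary \ref{redef} also connect the two unshifted lagrangians.

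The case $\kappa=1$, $f=0$ has a separate use. Solutions of the Yang--Mills equations with temporal gauge data in $\bigcap_kH^k$ exist for all time \cite{EM}. Each of them therefore has a smooth Lorenz gauge representative on every finite slab, although the gauge equation can blow up for other Cauchy data.

The results have definite limits. The background depends on $R$ and $T$, and we have not found the sharp size of $v_0$. The boundary conditions are retarded ones. Singer's obstruction \cite{Singer} does not arise for them, and Feynman boundary conditions pose a different problem \cite{Guimaraes}. The statement about generating functionals holds for measures carried by bounded sets of smooth fields. Extending it to the distributional fields of the renormalized theory remains open.

\end{document}
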